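# A Direct Proof of the One-Bit Theorem for the Gaussian Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**

Etkin, Tse and Wang showed that one fixed Han–Kobayashi power split comes within one bit of the capacity region of the two-user Gaussian interference channel. We give a short proof of this theorem from first principles. Given any reliable code, we measure the rate at which each transmitter leaks information to the unintended receiver, and we use it as that transmitter's common rate in a Gaussian superposition code. The conditions for decoding the new code are then, up to one bit, the Fano bounds for the old code. No rate region has to be projected, and one argument covers weak, mixed and strong interference.

## 1 Introduction

When two wireless links share a band, each receiver must decide how much of the other link's signal to decode. In the scheme of Han and Kobayashi [2], each message has a common part, which the other receiver may decode, and a private part, which that receiver treats as noise. The designer must choose two things: how to divide the power, and how to divide the rate.

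Etkin, Tse and Wang [1] found a good answer to the first question. If the private signal reaches the other receiver at about the noise level, then each user loses at most one bit relative to capacity. Their proof avoids the second question. It starts from the description of the Han–Kobayashi region by seven inequalities [4], in which the rate split has been eliminated. It then derives outer bounds of the same shape and compares the two in six parameter ranges. Telatar and Tse [5] removed the case analysis. Their argument, which is also the textbook one [6, Ch. 6], is the simplest earlier proof we know. It too eliminates the rate split and compares two regions in the plane.

We answer the second question instead, and this shortens the proof. Take any reliable code of rates $(R_1,R_2)$. Let $T_2$ be the information per symbol that receiver 1 has about user 2's codeword once its own signal is removed. Fano's inequality gives

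$$R_1+T_2\le \log(1+\mathsf{SNR}_1+\mathsf{INR}_1).$$

Now consider a superposition code in which user 1 has rate $r_1$, user 2 has common rate $t_2$, and user 2's private signal arrives at the noise level. One of the decoding conditions at receiver 1 is

$$r_1+t_2< \log(1+\mathsf{SNR}_1+\mathsf{INR}_1)-1 .$$

With $t_2=T_2$, these differ only by the one bit. Each receiver has four decoding conditions, and all four match in this way. So the given code tells us how to split the rates.

The Fano bounds and the superposition code are both known. Our contribution is to feed the first directly into the second, which makes the other steps of the earlier proofs unnecessary.

Section 2 sets up the model. Section 3 contains the whole proof. Section 4 compares it with earlier work and gives the sources of its ingredients.

Logarithms are to base 2, boldface denotes vectors in $\mathbb C^n$, $x^+=\max(x,0)$, and $0^0=1$. The pair $(i,j)$ always stands for either $(1,2)$ or $(2,1)$.

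## 2 Model

After scaling the powers and noise variances to one, the channel is

$$y_i=h_{ii}x_i+h_{ji}x_j+z_i,$$

with complex gains and noise $z_i\sim\mathcal{CN}(0,1)$, i.i.d. over time. Error probabilities depend only on the marginal law of each noise, so we take $z_1$ and $z_2$ independent. Put

$$\mathsf{SNR}_i=|h_{ii}|^2,\qquad \mathsf{INR}_i=|h_{ji}|^2 .$$

Thus user $i$ suffers $\mathsf{INR}_i$ and causes $\mathsf{INR}_j$.

In a code of length $n$ and rates $(R_1,R_2)$, user $i$ has at least $2^{nR_i}$ equally likely messages, and every codeword satisfies $\|\mathbf x_i\|^2\le n$. The two messages are independent. The capacity region $\mathcal C$ is the closure of the set of rate pairs for which both average error probabilities can be made to tend to zero.

We use Fano's inequality, the elementary rules for mutual information, the law of large numbers, and the maximum entropy bound

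$$h(\mathbf v)\le n\log(\pi e\,\sigma^2)\qquad\text{if}\qquad \tfrac1n\mathbb E\|\mathbf v-\mathbb E\mathbf v\|^2\le\sigma^2. \tag{1}$$

We call $\frac1n\mathbb E\|\mathbf v-\mathbb E\mathbf v\|^2$ the variance of $\mathbf v$. It is additive over independent summands.

## 3 The Capacity Region to Within One Bit

### 3.1 Outer bound

Define

$$q_i=\begin{cases}1/(1+\mathsf{INR}_j)&\text{if }\mathsf{INR}_j<\mathsf{SNR}_i,\\ 0&\text{otherwise,}\end{cases}$$

and, for $a,b\in\{0,1\}$,

$$B_i(a,b)=\log\left(1+q_i^{\,a}\,\mathsf{SNR}_i+b\,\mathsf{INR}_i\right).$$

***Lemma 1.*** *For every $(R_1,R_2)\in\mathcal C$ there are $T_1,T_2\ge0$ such that*

$$R_i-aT_i+bT_j\le B_i(a,b)\qquad\text{for all } i\in\{1,2\},\ a,b\in\{0,1\}. \tag{2}$$

*Proof.* Take a sequence of codes of rates $(R_1,R_2)$ with vanishing error probability. For the code of length $n$, let

$$\mathbf s_i=h_{ij}\mathbf x_i+\mathbf z_j,\qquad T_i=\tfrac1n I(\mathbf x_i;\mathbf s_i)=\tfrac1n h(\mathbf s_i)-\log\pi e .$$

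By (1), $0\le T_i\le\log(1+\mathsf{INR}_j)$.

Fix $i,a,b$, and put $\tilde{\mathbf y}=h_{ii}\mathbf x_i+b\,h_{ji}\mathbf x_j+\mathbf z_i$. For $b=1$ this is $\mathbf y_i$. For $b=0$ it is what remains of $\mathbf y_i$ when the independent codeword $\mathbf x_j$ is revealed. In both cases $I(\mathbf x_i;\mathbf y_i)\le I(\mathbf x_i;\tilde{\mathbf y})$. If $a=1$, we also reveal $\mathbf s_i$. Since $(\mathbf x_j,\mathbf z_i)$ is independent of $(\mathbf x_i,\mathbf s_i)$, Fano's inequality gives

$$\begin{aligned}
nR_i-o(n)&\le I(\mathbf x_i;\,a\mathbf s_i,\tilde{\mathbf y})\\
&=anT_i+h(\tilde{\mathbf y}\mid a\mathbf s_i)-h(b\,h_{ji}\mathbf x_j+\mathbf z_i)\\
&=n(aT_i-bT_j)+h(\tilde{\mathbf y}\mid a\mathbf s_i)-n\log\pi e .
\end{aligned}\tag{3}$$

Let $\lambda=h_{ij}^*/(1+\mathsf{INR}_j)$. Then

$$\mathbf x_i-\lambda\mathbf s_i=\frac{\mathbf x_i-h_{ij}^*\mathbf z_j}{1+\mathsf{INR}_j}$$

has variance at most $1/(1+\mathsf{INR}_j)$. Also

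$$h(\tilde{\mathbf y}\mid a\mathbf s_i)\le h(\tilde{\mathbf y}-a\lambda h_{ii}\mathbf s_i)=h\big(h_{ii}(\mathbf x_i-a\lambda\mathbf s_i)+b\,h_{ji}\mathbf x_j+\mathbf z_i\big),$$

and the three summands on the right are independent. So (1) and (3) give

$$R_i-aT_i+bT_j\le\log\left(1+\frac{\mathsf{SNR}_i}{(1+\mathsf{INR}_j)^a}+b\,\mathsf{INR}_i\right)+o(1).$$

This is (2) up to $o(1)$, unless $a=1$ and $\mathsf{INR}_j\ge\mathsf{SNR}_i$. In that case $h_{ii}\mathbf x_i+\mathbf z_i$ is a stochastically degraded version of $\mathbf s_i$, so $R_i\le T_i+o(1)$. Adding $bT_j\le\log(1+b\,\mathsf{INR}_i)$ gives (2) up to $o(1)$ again.

The pairs $(T_1,T_2)$ lie in a fixed compact set, so a limit point satisfies (2) exactly. The same compactness extends (2) to limits of achievable rate pairs. □

### 3.2 Achievable scheme

For $p_1,p_2\in[0,1]$, the scheme $\mathrm{HK}(p_1,p_2)$ sends $x_i=w_i+u_i$, with no time sharing. The common signal $w_i\sim\mathcal{CN}(0,1-p_i)$ and the private signal $u_i\sim\mathcal{CN}(0,p_i)$ are independent. Receiver $i$ treats $u_j$ as noise. Define

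$$N_i=1+p_j\mathsf{INR}_i,\qquad V_i(a,b)=N_i+p_i^{\,a}\,\mathsf{SNR}_i+b(1-p_j)\mathsf{INR}_i,\qquad A_i(a,b)=\log\frac{V_i(a,b)}{N_i}.$$

Here $N_i$ is the variance of $y_i$ given $(w_i,u_i,w_j)$, and $V_i(a,b)$ is its variance given $aw_i$ and $(1-b)w_j$.

The next lemma is the Gaussian case of the superposition coding theorem of [4]. As in [8], we drop conditions that concern an empty message. We include the proof.

***Lemma 2.*** *Let $0\le t_i\le r_i$ for $i=1,2$. Suppose that*

$$r_i-at_i+bt_j<A_i(a,b)\qquad\text{for all } i,a,b \text{ with } r_i-at_i>0. \tag{4}$$

*Then $\mathrm{HK}(p_1,p_2)$ achieves $(r_1,r_2)$.*

*Proof.* For user $i$, draw $\lceil2^{nt_i}\rceil$ common codewords $\mathbf w_i(k)$. For each $k$, draw $\lceil2^{n(r_i-t_i)}\rceil$ private codewords $\mathbf u_i(k,m)$. All entries are independent, with the Gaussian laws above. Message $(k,m)$ is sent as $\mathbf w_i(k)+\mathbf u_i(k,m)$. Probabilities below include the choice of codebooks.

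A *candidate* at receiver $i$ is a triple $(k,m,l)$, where $l$ is a common index of user $j$. To each candidate attach the following white Gaussian densities on $\mathbb C^n$:

- $f$, with mean $h_{ii}(\mathbf w_i(k)+\mathbf u_i(k,m))+h_{ji}\mathbf w_j(l)$ and variance $N_i$;
- $f_{ab}$, with mean $a\,h_{ii}\mathbf w_i(k)+(1-b)h_{ji}\mathbf w_j(l)$ and variance $V_i(a,b)$.

Fix $\gamma>0$ smaller than the slack in every inequality of (4). A candidate *passes* if

$$f(\mathbf y_i)\ge 2^{n(A_i(a,b)-\gamma)}f_{ab}(\mathbf y_i)\qquad\text{for all four }(a,b).$$

The receiver outputs $(k,m)$ from any candidate that passes.

For the transmitted triple, $\frac1n\log\big(f(\mathbf y_i)/f_{ab}(\mathbf y_i)\big)\to A_i(a,b)$ by the law of large numbers. So this triple passes with probability tending to one.

Now take a candidate whose $(k,m)$ is wrong. Define its type $(a,b)$ by setting $a=1$ exactly when $k$ is right, and $b=1$ exactly when $l$ is wrong. The codewords it shares with the transmission are precisely those appearing in the mean of $f_{ab}$. Hence, given its three codewords, $\mathbf y_i$ has density $f_{ab}$, and it passes with probability at most

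$$\int 2^{-n(A_i(a,b)-\gamma)}f=2^{-n(A_i(a,b)-\gamma)} .$$

There are at most $8\cdot2^{n(r_i-at_i+bt_j)}$ wrong candidates of type $(a,b)$, and there are none if $r_i-at_i=0$. By (4) and the union bound, the error probability tends to zero.

It remains to meet the power constraint. The inequalities (4) are strict, so the argument still applies when all codeword variances are multiplied by a constant slightly below one. The transmitted codewords then have energy at most $n$ with probability tending to one. Replace every codeword of larger energy by zero, and choose codebooks whose total error probability is at most the average. □

### 3.3 Within one bit of the capacity region

We say that a scheme achieves a rate pair also when that pair is a limit of pairs it achieves.

In [1] the theorem is phrased in terms of a polygon. Let $\mathscr R(p_1,p_2)$ be the set of real pairs satisfying, for both choices of $(i,j)$,

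$$\begin{aligned}
R_i&\le A_i(0,0),\\
R_i+R_j&\le A_i(1,0)+A_j(0,1),\\
R_i+R_j&\le A_i(1,1)+A_j(1,1),\\
2R_i+R_j&\le A_i(0,1)+A_i(1,0)+A_j(1,1).
\end{aligned}\tag{5}$$

These are the seven inequalities [1, (58)] for our Gaussian inputs; there the polygon is indexed by $(p_1\mathsf{INR}_2,\,p_2\mathsf{INR}_1)$. We allow negative coordinates because $R_i-1$ may be negative. We prove both the coding statement and the statement about the polygon. Neither proof uses the other.

***Theorem 1.*** *Let $q_i\le p_i\le1$ and $\delta_i=\log(1+p_j\mathsf{INR}_i)$ for $i=1,2$. For every $(R_1,R_2)\in\mathcal C$:*

1. *$\mathrm{HK}(p_1,p_2)$ achieves $\big((R_1-\delta_1)^+,(R_2-\delta_2)^+\big)$;*
2. *$(R_1-\delta_1,R_2-\delta_2)\in\mathscr R(p_1,p_2)$.*

*Proof.* Since $p_i\ge q_i$,

$$V_i(a,b)=1+p_i^{\,a}\,\mathsf{SNR}_i+b\,\mathsf{INR}_i+(1-b)p_j\mathsf{INR}_i\ \ge\ 2^{B_i(a,b)}. \tag{6}$$

Take $T_1,T_2$ from Lemma 1. Since $A_i(a,b)=\log V_i(a,b)-\delta_i$, we obtain

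$$(R_i-\delta_i)-aT_i+bT_j\le A_i(a,b)\qquad\text{for all } i,a,b. \tag{7}$$

For part 1, fix $\epsilon>0$ and set

$$r_i=(R_i-\delta_i-\epsilon)^+,\qquad t_i=\min(T_i,r_i).$$

If $r_i-at_i>0$, then $r_i=R_i-\delta_i-\epsilon$ and $at_i=aT_i$. Also $t_j\le T_j$. Hence (7) implies (4). Apply Lemma 2 and let $\epsilon\to0$.

For part 2, take any line of (5) and add the instances of (7) named on its right side. The terms $T_1$ and $T_2$ cancel. □

The power split of [1] is

$$p_i^\star=\begin{cases}\min(1,1/\mathsf{INR}_j)&\text{if }\mathsf{INR}_j<\mathsf{SNR}_i,\\0&\text{otherwise,}\end{cases}$$

where $1/0=\infty$. The following is the one-bit theorem, including Theorems 5 and 6 of [1].

***Corollary 1.*** *For all channel gains and every $(R_1,R_2)\in\mathcal C$, the scheme $\mathrm{HK}(p_1^\star,p_2^\star)$ achieves $\big((R_1-1)^+,(R_2-1)^+\big)$. Moreover, $(R_1-1,R_2-1)$ satisfies all the inequalities defining $\mathscr R(p_1^\star,p_2^\star)$ strictly. In particular, adding $(1,1)$ to a boundary point of this polygon gives a pair outside $\mathcal C$.*

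*Proof.* We have $p_i^\star\ge q_i$ and $p_j^\star\mathsf{INR}_i\le1$, so Theorem 1 applies with $\delta_i\le1$. Only strictness remains.

With $\delta_i$ replaced by $1$ on its left side, (7) is strict if $\delta_i<1$ or if (6) is strict. When $\delta_i=1$ we have $p_j^\star\mathsf{INR}_i=1$, so (6) is strict for $b=0$. Every line of (5) except the third contains a term with $b=0$. For the third line, the only case left is $\delta_1=\delta_2=1$. Then $\mathsf{SNR}_i>\mathsf{INR}_j\ge1$ and $p_i^\star=1/\mathsf{INR}_j>q_i$, so (6) is strict for $a=1$. □

### 3.4 Discussion of the result

***Remark 1.*** The proof of Theorem 1 uses nothing about $(R_1,R_2)$ except (2). So the nonnegative pairs satisfying (2) for some $T_1,T_2\ge0$ form an explicit outer bound. Each of its points becomes achievable after subtracting at most one bit per user.

***Remark 2.*** If $\mathsf{INR}_i\ge\mathsf{SNR}_j$, then $p_j^\star=0$ and $\delta_i=0$. Under mixed interference, the user who receives the strong interference therefore loses nothing. Under strong interference neither user loses anything, which recovers the optimality of sending only common information [2, 3]. The choice $p_i=q_i$ gives $\delta_i<1$ on every channel; on weak links it is the split that results from the auxiliary variables of [5].

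***Remark 3.*** Some of the outer bounds in [1, Theorem 3] are slightly tighter than those obtained from (2). The one-bit theorem does not need them, and we do not reprove them.

## 4 Connection to Earlier Proofs

The proof rests on the following correspondence, shown for receiver 1. Revealing $\mathbf s_1$ in the converse plays the role of having the right common index for user 1. Revealing $\mathbf x_2$ plays the role of having the right common index for user 2.

| $(a,b)$ | Rate bounded | Revealed in Lemma 1 | Common indices right in Lemma 2 | $A_1(a,b)$ |
|---|---|---|---|---|
| $(0,1)$ | $R_1+T_2$ | nothing | neither | $I(x_1,w_2;y_1)$ |
| $(0,0)$ | $R_1$ | $\mathbf x_2$ | user 2's | $I(x_1;y_1\mid w_2)$ |
| $(1,1)$ | $R_1-T_1+T_2$ | $\mathbf s_1$ | user 1's | $I(x_1,w_2;y_1\mid w_1)$ |
| $(1,0)$ | $R_1-T_1$ | $\mathbf s_1,\mathbf x_2$ | both | $I(x_1;y_1\mid w_1,w_2)$ |

The side information $\mathbf s_i$ comes from [1], which adapted it from the deterministic channel of El Gamal and Costa [7]. Four Fano bounds of the form (3) appear as intermediate steps in the proof of Telatar and Tse [5], [6, Ch. 6]. There the entropies $h(\mathbf s_i)$ are unknown quantities to be cancelled. Written out in full, that proof has the following steps.

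1. Prove the superposition coding theorem.
2. Remove the common rates by Fourier–Motzkin elimination.
3. Remove two surplus inequalities by changing the input distribution [4].
4. Prove the Fano bounds.
5. Combine them into seven bounds free of $h(\mathbf s_i)$.
6. Pass to single-letter form with a time-sharing variable, and compare the two regions for each input distribution.
7. To obtain one explicit scheme, show that Gaussian inputs maximize the outer bound (see [8, 12]).

Part 1 of Theorem 1 keeps steps 1 and 4, and replaces the rest by one variance estimate and the assignment $t_i=\min(T_i,r_i)$. Step 5 survives only as the two-sentence proof of part 2, which restates the result in the language of [1]. Since step 3 is gone, the same input distribution serves for every rate pair.

Several other works contain related ideas. Raja, Prabhakaran and Viswanath [8] choose their genies to mirror the error events of the code, as in the table. They avoid explicit elimination by describing the projected region through its supporting half-spaces and linear programming. The quantity $T_i$ is the disturbance rate of Bandemer and El Gamal [9], who study it for a single sender and note the connection with Han–Kobayashi coding. Bresler and Tse [10] separate the signals of an arbitrary code into common and private parts for the linear deterministic channel. Liu and Goldsmith [11] state an outer bound for one-sided channels with an auxiliary scalar rate, which they then eliminate. We have not found an earlier proof of the one-bit theorem that uses the leakage of the given code as the common rate of the new one.
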